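\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\cat}{{}^\frown}

\title[Hausdorff capacity of the ground model reals]
{A Short Proof of Stepr\=ans' Theorem on Hausdorff Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stepr\=ans proved that, for each $r\in(0,1)$, every model $V$ of set theory
has a generic extension in which $[0,1]\cap V$ is Lebesgue null and has
$r$-Hausdorff capacity $1$. A short, self-contained proof is given which
handles all $r$ at once. An ultrafilter is added without adding reals, and
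the associated $\sigma$-centred Laver forcing is then applied. Preservation
of capacity comes from pruning a tree once. The argument uses neither pure
decision, nor fusion, nor the Laver property.
\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda$ for Lebesgue measure. For a countable family $C$ of intervals
and $0<r\le 1$ put
\[
\|C\|_r=\sum_{I\in C}\lambda(I)^r .
\]
The $r$-Hausdorff capacity $H^r(X)$ of a set $X\subseteq[0,1]$ is the infimum
of $\|C\|_r$ over the families $C$ covering $X$. It is at most $1$, and it
does not increase when $r$ increases. Stepr\=ans \cite{St} showed that for
each $r<1$ there is a proper partial order, in fact one satisfying Axiom~A,
which forces
\[
\lambda([0,1]\cap V)=0\qquad\text{and}\qquad H^r([0,1]\cap V)=1,
\]
where the ground model $V$ is an arbitrary model of ZFC. This will be proved
here, as Theorem~\ref{main}, with a different partial order which does not
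depend on $r$.

The proof in \cite{St} builds special analytic ideals by means of
probabilistic estimates in all finite dimensions, and bounds the ranks of
certain trees by the Kunen--Martin Theorem. Shelah and Stepr\=ans \cite{SS}
later separated the corresponding uniformity invariants. The simplest earlier
argument appears to be that of Goto \cite[Theorem~5.1]{Go}. He shows that
after any forcing with the Laver property $2^\omega\cap V$ has positive
$r$-dimensional Hausdorff measure, and he applies this to Mathias forcing.
Written out in full, that route has three stages. One proves pure decision for
Mathias forcing, derives the Laver property from it by fusion, and then codes
a cover as a bounded function and estimates the set covered by a slalom
capturing that function. The first two stages are quoted in \cite{Go}. A
further step is needed to pass from positivity in $2^\omega$ to capacity $1$
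in $[0,1]$.

The proof below needs none of these steps. Given a name for a cover, each node
$t$ of a tree is labelled with \emph{all} the intervals which some condition
with root $t$ forces into the cover. The conditions with root $t$ are centred,
so the label is no more expensive than the cover, and no question about the
name has to be decided. Since $r<1$, the total length of the intervals which
are new at a successor of $t$ tends to $0$ along the ultrafilter. One pruning
makes the sum of all these lengths small, and then the remaining labels do not
cover $[0,1]$. Only textbook generalities about forcing and Lebesgue measure
are assumed.

What is offered as new is this direct argument, and not the model. The
iteration used is known to be equivalent to Mathias forcing \cite{Ma,JS1}.
Attaching approximations of a name to the nodes of a tree, and comparing each
node with its successors, is a standard device for Laver forcing; it occurs in
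the proofs that this forcing preserves outer measure \cite{JS2,Pa}. The
closest use of it is by Horvath and \"Ozalp \cite{HO}, who start from pure
decision and prove the Laver property for Laver forcing with a rapid P-point;
see also \cite{GNR}. The proof that the old reals become null is the usual
proof that $\mathfrak s\le\operatorname{non}(\mathcal N)$ \cite{Bl}. The Laver
property remains the appropriate tool for long iterations, which are not part
of the theorem of \cite{St} and are not considered here.

Throughout, $\U$ is a nonprincipal ultrafilter on $\omega$. An interval with
rational endpoints is identified with its pair of endpoints when passing from
one model to another.

\section{Trees Branching into an Ultrafilter}

This section recalls the partial order, establishes the only lemma about names
that will be needed, and isolates the hypothesis to be placed on $\U$.

\begin{definition}
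For a tree $T\subseteq\omega^{<\omega}$ let
$\suc_T(t)=\{n: t\cat n\in T\}$. The partial order $\LL(\U)$ consists of the
trees $T$ having a node $\rt(T)$, comparable with every node of $T$, such that
$\suc_T(t)\in\U$ for every $t$ in
\[
B(T)=\{t\in T:\rt(T)\subseteq t\}.
\]
Smaller trees are stronger conditions.
\end{definition}

The intersection of finitely many conditions with the same root is a
condition, so $\LL(\U)$ is $\sigma$-centred. If $S\subseteq T$ are conditions
then $\rt(S)\in B(T)$. If $t\in B(T)$ then the nodes of $T$ comparable with
$t$ form a condition $T\langle t\rangle$ with root $t$. Given sets
$A_t\in\U$ for $t\in\omega^{<\omega}$, to \emph{prune} $T$ by these sets is to
pass to
\[
S=\{u\in T: u(i)\in A_{u\restriction i}\text{ whenever }|\rt(T)|\le i<|u|\}.
\]
This is a condition with the same root as $T$, and
$\suc_S(t)=\suc_T(t)\cap A_t$ for all $t\in B(S)$.

\begin{lemma}\label{labels}
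Suppose that $\D\in V$ and that $T\in\LL(\U)$ forces $\dot C\subseteq\D$. For
$t\in\omega^{<\omega}$ let
\[
C_t=\{I\in\D:\text{some condition $S\subseteq T$ with root $t$ forces
$I\in\dot C$}\}.
\]
\begin{enumerate}
\item Each finite subset of $C_t$ is forced to be contained in $\dot C$ by a
single extension of $T$.
\item If $\{n:I\in C_{t\cat n}\}\in\U$ then $I\in C_t$.
\item Each condition $S\subseteq T$ forces
$\dot C\subseteq\bigcup_{t\in B(S)}C_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), intersect the finitely many witnesses.

For (2), choose a witness $S_n$ for each $n$ such that $I\in C_{t\cat n}$. The
union $S$ of these is a condition with root $t$, and $S\subseteq T$. Any
condition $S'\subseteq S$ has a node $u\in B(S')$ properly extending $t$, and
then $S'\langle u\rangle\subseteq S_n$ for $n=u(|t|)$. So the conditions
forcing $I\in\dot C$ are dense below $S$, and $S$ witnesses that $I\in C_t$.

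For (3), if $S'\subseteq S$ forces $I\in\dot C$ then $I\in C_{\rt(S')}$ and
$\rt(S')\in B(S)$.
\end{proof}

\begin{definition}
The ultrafilter $\U$ has the \emph{summation property} if for every sequence
of reals $c_n\ge0$ with $\lim_{\U}c_n=0$ and every $\epsilon>0$ there is
$A\in\U$ such that $\sum_{n\in A}c_n<\epsilon$.
\end{definition}

This is a familiar way of saying that $\U$ is a rapid P-point, but the
equivalence will not be used.

\section{Preserving Capacity}

It is convenient to take covers from a family having only finitely many long
intervals. For an integer $m\ge1$ let
\[
\D_m=\left\{\left[\frac ik,\frac{i+m+2}k\right]:
i,k\in\omega,\ k\ge1,\ i\le k\right\}.
\]
For each $\delta>0$ only finitely many members of $\D_m$ are longer than
$\delta$.

\begin{lemma}\label{grid}
If $X\subseteq[0,1]$ and $H^r(X)<\theta$ then, for some $m$, there is a cover
$C\subseteq\D_m$ of $X$ with $\|C\|_r<\theta$.
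\end{lemma}

\begin{proof}
Take a cover $C'$ of $X$ by nondegenerate closed subintervals of $[0,1]$ with
$\|C'\|_r<\theta$, and take $m$ such that $(1+2/m)^r\|C'\|_r<\theta$. Given
$[a,a+\ell]\in C'$, let $k=\lceil m/\ell\rceil$ and $i=\lfloor ka\rfloor$.
Since $m\le k\ell\le m+1$, the corresponding member of $\D_m$ contains
$[a,a+\ell]$ and has length at most $(1+2/m)\ell$. Let $C$ consist of these
intervals.
\end{proof}

\begin{theorem}\label{preserve}
If $\U$ has the summation property then $\LL(\U)$ forces that
$H^r([0,1]\cap V)=1$ for every $r\in(0,1)$.
\end{theorem}

\begin{proof}
By monotonicity it is enough to consider rational $r$. If the conclusion fails
for $r$ then Lemma~\ref{grid}, applied in the extension, yields an integer
$m$, a rational $\theta<1$, a name $\dot C$ and a condition $T$ such that
\[
T\Vdash\text{``$\dot C\subseteq\D_m$ covers $[0,1]\cap V$ and
$\|\dot C\|_r<\theta$''}.
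\]
Work in $V$, and let the sets $C_t$ be those of Lemma~\ref{labels} for
$\D=\D_m$. Part (1) of that lemma gives $\|C_t\|_r\le\theta$ for all $t$. In
particular the members of $C_t$ are shorter than $1$, so $\|C_t\|_1\le\theta$
as well.

Fix $t$ and $\delta>0$. Only finitely many $I\in\D_m\setminus C_t$ are longer
than $\delta$. Since $\U$ is an ultrafilter, part (2) shows that each of them
lies outside $C_{t\cat n}$ for $\U$-almost all $n$. Hence, for $\U$-almost all
$n$, every member of $C_{t\cat n}\setminus C_t$ has length at most $\delta$,
and so
\[
\|C_{t\cat n}\setminus C_t\|_1\le\delta^{1-r}\|C_{t\cat n}\|_r\le\delta^{1-r}.
\]
Because $r<1$ and $\delta$ was arbitrary,
$\lim_{\U}\|C_{t\cat n}\setminus C_t\|_1=0$.

Choose $\epsilon_t>0$ for $t\in\omega^{<\omega}$ with
$\sum_t\epsilon_t<1-\theta$. The summation property provides sets $A_t\in\U$
such that
\[
\sum_{n\in A_t}\|C_{t\cat n}\setminus C_t\|_1<\epsilon_t .
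\]
Prune $T$ by these sets to obtain $S$, and let $C=\bigcup_{t\in B(S)}C_t$.
Given $I\in C$, consider a shortest $u\in B(S)$ such that $I\in C_u$. Either
$u=\rt(S)$, or $u=t\cat n$ with $t\in B(S)$, $n\in A_t$ and $I\notin C_t$.
Therefore
\[
\|C\|_1\le\|C_{\rt(S)}\|_1+
\sum_{t\in B(S)}\ \sum_{n\in A_t}\|C_{t\cat n}\setminus C_t\|_1
\le\theta+\sum_t\epsilon_t<1 .
\]
So there is, in $V$, a point $x\in[0,1]$ belonging to no member of $C$. By
part (3), $S$ forces $\dot C\subseteq C$, and hence that $\dot C$ does not
cover $x$. This contradicts the choice of $T$.
\end{proof}

\section{The Ultrafilter Can Be Added}

Let $\PP$ be the set of infinite subsets of $\omega$ ordered by almost
inclusion $\subseteq^*$. It is $\sigma$-closed, so it adds no reals, and its
generic filter is a nonprincipal ultrafilter on $\omega$.

\begin{lemma}\label{generic}
If $\U$ is $\PP$-generic over $V$ then $\U$ has the summation property in
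$V[\U]$.
\end{lemma}

\begin{proof}
Let $c_n\ge0$ with $\lim_{\U}c_n=0$, and let $\epsilon>0$. Both the sequence
and $\epsilon$ belong to $V$. Consider any $B\in\PP$. If
$\liminf_{n\in B}c_n=0$, then choosing distinct $n_j\in B$ with
$c_{n_j}<\epsilon2^{-j-1}$ for $j\in\omega$ gives an infinite $A\subseteq B$
with $\sum_{n\in A}c_n<\epsilon$. Otherwise, deleting finitely many points
gives an infinite $A\subseteq B$ with $\inf_{n\in A}c_n>0$. By genericity $\U$
contains a set of one of these two kinds, and $\lim_{\U}c_n=0$ excludes the
second.
\end{proof}

\section{The Conclusion}

Only Lebesgue measure has still to be dealt with, and for this any
nonprincipal ultrafilter will do.

\begin{lemma}\label{null}
$\LL(\U)$ forces $\lambda([0,1]\cap V)=0$.
\end{lemma}

\begin{proof}
Let $R$ be the set of integers occurring in the roots of conditions in the
generic filter. It is infinite by genericity, since all members of $\U$ are
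infinite. Write $x(n)=\lfloor2^{n+1}x\rfloor\bmod2$ for the binary digits of
$x\in[0,1]$. Given $x\in[0,1]\cap V$ and a condition $T$, choose $A\in\U$ on
which $n\mapsto x(n)$ is constant, and prune $T$ with $A_t=A$ for all $t$. The
resulting condition forces $R\subseteq^*A$. Hence, in the extension,
\[
[0,1]\cap V\subseteq\bigcup_{j\in\omega}
\{x\in[0,1]: n\mapsto x(n)\text{ is constant on }R\setminus j\}.
\]
Each set in this union is null, because any $k\ge1$ specified digits agree
with probability $2^{1-k}$.
\end{proof}

\begin{theorem}\label{main}
Over any model $V$ of ZFC, the partial order $\PP*\LL(\dot\U)$ satisfies
Axiom~A, and so is proper, and it forces
\[
\lambda([0,1]\cap V)=0\qquad\text{and}\qquad
H^r([0,1]\cap V)=1\ \text{ for all }r\in(0,1).
\]
\end{theorem}

\begin{proof}
The models $V$ and $V[\U]$ have the same reals. In view of
Lemma~\ref{generic}, the two equalities follow by applying Lemma~\ref{null}
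and Theorem~\ref{preserve} over $V[\U]$.

Axiom~A holds for any $\sigma$-closed forcing followed by a ccc one. Here, for
every $n\ge1$, let $(A',\dot T')\le_n(A,\dot T)$ mean that $A'\subseteq^*A$
and $\dot T'=\dot T$. Decreasing sequences in this order have lower bounds.
Given a name for an ordinal, its possible values over $V[\U]$ form a countable
set by the ccc. This set belongs to $V$ and can be determined by strengthening
the first coordinate alone.
\end{proof}

\end{document}
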